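\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}

\title[Smith normal forms of cyclic designs]{Smith Normal Forms Do Not Determine Cyclic Designs with Classical Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cyclic difference sets, Smith normal form, Gauss sums, Stickelberger's theorem}

\begin{document}

\begin{abstract}
Chandler and Xiang asked whether two cyclic difference sets with classical parameters and the same Smith normal form must have isomorphic designs. This paper shows that the answer is no. We compute the Smith normal forms of the Gordon--Mills--Welch difference sets with the parameters of $\PG(5,p)$, for every odd prime $p$ and every decimation of the inner Singer set. This yields counterexamples with parameters $(3906,781,156)$ and $(19608,2801,400)$, which can be checked by hand.

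In the other direction, we prove that the Smith normal form is a complete invariant of the Gordon--Mills--Welch designs over a fixed inner field, once the degree of the extension is large enough.
\end{abstract}

\maketitle

\section{Motivation}

Let $G$ be a cyclic group of order $v$. A $k$-subset $D\subset G$ is a $(v,k,\lambda)$ difference set if every element $g\neq1$ is a quotient of two elements of $D$ in exactly $\lambda$ ways. The translates of $D$ are the blocks of a symmetric design $\dev(D)$. By the $p$-rank and the Smith normal form of $D$ we mean those of an incidence matrix of $\dev(D)$. The parameters are called \emph{classical of type} $(q,n)$ if $q$ is a prime power and
$$v=\frac{q^n-1}{q-1},\qquad k=\frac{q^{n-1}-1}{q-1},\qquad \lambda=\frac{q^{n-2}-1}{q-1}.$$

In 1938, Singer \cite{Si38} obtained such difference sets from the hyperplanes of $\PG(n-1,q)$. In 1962, Gordon, Mills and Welch \cite{GMW62} found others for composite $n$, and further families came much later (see \cite{DD04} and the survey \cite{Xi05}). The usual way to tell these designs apart is to compare their $p$-ranks, where $p$ is the prime dividing $q$. For instance, in 1999 Evans, Hollmann, Krattenthaler and Xiang \cite{EHKX99} did this for the difference sets attached to monomial hyperovals, by means of Stickelberger's theorem.

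The $p$-rank is not always enough. The ternary family of Lin and that of Helleseth, Kumar and Martinsen have equal $3$-ranks. In 2003, Chandler and Xiang \cite{CX03} separated these two families by their Smith normal forms. They raised the following question, which also appears in \cite{Xi05}.

\begin{ques}[Chandler--Xiang]\label{que:CX}
Let $D$ and $D'$ be cyclic difference sets with the same classical parameters and the same Smith normal form. Must $\dev(D)$ and $\dev(D')$ be isomorphic?
\end{ques}

For arbitrary symmetric designs the answer is negative, because a design and its dual have the same Smith normal form. Cyclic designs are self-dual, so this says nothing about Question \ref{que:CX}, which to our knowledge has remained open.

The Gordon--Mills--Welch sets are a good place to test it. Their $p$-ranks were studied in \cite{SW84} and \cite{AHPX02}, and Kantor \cite{Ka01} proved that inequivalent ones have non-isomorphic designs. Each of them is built from a smaller difference set, so we consider the following more precise problem.

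\begin{ques}\label{que:inner}
How much of the smaller difference set can be recovered from the Smith normal form of a Gordon--Mills--Welch set?
\end{ques}

In the smallest dimension only two integers can be recovered, and this leads to a negative answer to Question \ref{que:CX}. In large dimensions the smaller set is recovered up to translation.

\section{Introduction}

We begin with the construction in \cite{GMW62}. Let $q$ be a power of a prime $p$, and let $m\ge3$ and $d\ge2$. Put
$$Q=q^m,\quad K=\F_Q,\quad F=\F_{Q^d},\quad H=K^\times/\F_q^\times,\quad G=F^\times/\F_q^\times,$$
and write $T=\Tr_{F/K}$. We use the same letter for a nonzero field element and for its class in $G$ or $H$.

\begin{defn}
For a difference set $\Delta\subset H$ of type $(q,m)$, the associated {\bf GMW set} is
$$D(\Delta)=\{x\in G\colon T(x)=0\ \text{ or }\ T(x)\in\Delta\}.$$
\end{defn}

By \cite{GMW62}, $D(\Delta)$ is a difference set of type $(q,md)$ in the cyclic group $G$. The basic choices of $\Delta$ are the Singer set and its decimations,
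$$\Delta_1=\{u\in H\colon \Tr_{K/\F_q}(u)=0\},\qquad \Delta_r=\{u^r\colon u\in\Delta_1\},$$
where $r$ is prime to $|H|$. We write $D_r=D(\Delta_r)$, so that $D_1$ is the Singer set in $G$. In a list of invariant factors, $a^{[n]}$ stands for $n$ copies of $a$.

Our main result answers Question \ref{que:CX}.

\begin{thm}\label{thm:main}
Let $m=3$ and $d=2$.
\begin{enumerate}
\item For $q=5$, the cyclic $(3906,781,156)$ difference sets $D_4$ and $D_8$ have non-isomorphic designs. Both have the invariant factors
$$1^{[331]},\quad 5^{[879]},\quad 25^{[1487]},\quad 125^{[879]},\quad 625^{[329]},\quad 781\cdot625.$$
\item For $q=7$, the cyclic $(19608,2801,400)$ difference sets $D_5$ and $D_{11}$ have non-isomorphic designs. Both have the invariant factors
$$1^{[1599]},\quad 7^{[4578]},\quad 49^{[7255]},\quad 343^{[4578]},\quad 2401^{[1597]},\quad 2801\cdot2401.$$
\end{enumerate}
\end{thm}

These examples come from a general formula. Let $q=p$ be odd and $m=3$, and put $v_0=p^2+p+1$ and $h=(p-1)/2$. For $0<t<v_0$, write
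$$(p-1)t=y_0+y_1p+y_2p^2,\qquad 0\le y_i\le p-1.$$
The digit sum $y_0+y_1+y_2$ is $p-1$ or $2(p-1)$. Let $U\subset\Z/v_0\Z$ be the set of $t$ for which it is $p-1$. Explicitly,
\begin{equation}\label{eq:U}
U=\{1+y_1+(p+1)y_2\colon y_1,y_2\ge0,\ y_1+y_2\le p-1\}.
\end{equation}
Define $\pi(t)=(y_0-h)(y_1-h)(y_2-h)$. For $r$ prime to $v_0$, set
$$X_r=\{t\in U\colon rt\notin U\},\qquad a_r=|X_r|,\qquad b_r=\sum_{t\in X_r}\pi(t).$$

\begin{thm}\label{thm:formula}
Let $q=p$ be an odd prime, $m=3$ and $d=2$. The invariant factors of $D_r$ are
$$1^{[n_0+1]},\quad p^{[n_1]},\quad (p^2)^{[n_2]},\quad (p^3)^{[n_1]},\quad (p^4)^{[n_0-1]},\quad kp^4,$$
where $n_2=v-1-2n_0-2n_1$ and
\begin{align*}
n_0&=\binom{p+4}{5}+\frac{(p-1)(p+1)^2}{4}\,a_r-2b_r,\\
n_1&=\binom{2p+3}{5}-6\binom{p+3}{5}-p(p-1)\,a_r+8b_r.
\end{align*}
In particular, $D_r$ and $D_{r'}$ have the same Smith normal form if and only if $(a_r,b_r)=(a_{r'},b_{r'})$.
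\end{thm}

For $r=1$ this is the known Smith normal form of the point-hyperplane design of $\PG(5,p)$; see \cite{BL90}.

When $d$ is large, the answer to Question \ref{que:inner} is quite different.

\begin{thm}\label{thm:converse}
Fix $q$ and $m\ge3$. There is an integer $d_0$ such that, for all $d\ge d_0$ and all difference sets $\Delta,\Delta'\subset H$ of type $(q,m)$, the following are equivalent:
\begin{enumerate}
\item $D(\Delta)$ and $D(\Delta')$ have the same Smith normal form;
\item $\dev(D(\Delta))\cong\dev(D(\Delta'))$;
\item $\Delta'$ is a translate of $\Delta$.
\end{enumerate}
\end{thm}

Thus the pairs in Theorem \ref{thm:main} do not produce an infinite family as $d$ grows. We do not know whether Question \ref{que:CX} has infinitely many counterexamples, or any with $q=2$.

The reduction of Smith normal forms to valuations of character sums is taken from \cite{CX03}. Counting carries by transfer matrices follows \cite{EHKX99} and \cite{CSX15}. Section \ref{sec:prelim} collects the background, and the three theorems are proved in Section \ref{sec:main}.

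\section{Smith normal forms and GMW designs}\label{sec:prelim}

\subsection{Invariant factors and characters}

Let $R$ be the ring of integers of the unramified extension of $\mathbb{Q}_p$ with residue field $F$. All characters of $G$ and $H$ are taken with values in $R$. Let $\ord$ be the $p$-adic valuation with $\ord p=1$. For a subset $S$ of a group, write $\chi(S)=\sum_{x\in S}\chi(x)$. For a difference set $D\subset G$ of type $(q,md)$, define
$$P_D(z)=\sum_{\chi\ne1}z^{\ord\chi(D)}.$$

\begin{lem}[cf. \cite{CX03}]\label{lem:snf}
The cokernel of an incidence matrix $A$ of $\dev(D)$ is isomorphic to
$$\Z/k\Z\ \oplus\ \bigoplus_{\chi\ne1}\Z/p^{\ord\chi(D)}\Z.$$
Hence two such difference sets $D,D'$ have the same Smith normal form if and only if $P_D=P_{D'}$.
\end{lem}

\begin{proof}
We have $AA^t=(k-\lambda)I+\lambda J$, where $J$ is the all-one matrix and $k-\lambda$ is a power of $p$. Therefore $|\det A|=k(k-\lambda)^{(v-1)/2}$, and $A$ has rank at least $v-1$ modulo every prime other than $p$. Since $p\nmid k$, the prime-to-$p$ part of the cokernel is cyclic of order $k$.

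Since $p\nmid v$, the character table of $G$ is invertible over $R$. It conjugates $A$, with its natural indexing by $G$, to the diagonal matrix of the $\chi(D)$. The trivial character contributes the unit $k$. As $R$ is unramified over $\Z_p$, this gives the $p$-part.
\end{proof}

\subsection{Character values of GMW sets}

Fix a nontrivial additive character $\psi$ of $\F_p$. For a character $\chi$ of $F^\times$, let
$$g_F(\chi)=\sum_{x\in F^\times}\chi(x)\psi(\Tr_{F/\F_p}x),$$
and define $g_K$ in the same way. The following computation is standard; compare \cite{AHPX02}.

\begin{lem}\label{lem:char}
Let $\chi\ne1$ be a character of $G$, and let $\theta=\chi|_H$. Then
$$\chi(D(\Delta))=\begin{cases}g_F(\chi)/q&\text{if }\theta=1,\\ \theta(\Delta)\,g_F(\chi)/g_K(\theta)&\text{if }\theta\ne1.\end{cases}$$
Moreover, $\theta(\Delta_r)=g_K(\theta^r)/q$ for $\theta\ne1$.
\end{lem}

\begin{proof}
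Let $Z=\{x\in F\colon T(x)=1\}$. Each element of $G\smallsetminus D(\Delta)$ is uniquely a product of an element of $Z$ and an element of $H\smallsetminus\Delta$. Hence
$$\chi(D(\Delta))=-\chi(Z)\,\theta(H\smallsetminus\Delta).$$
Now split $g_F(\chi)$ into sums over cosets of $K^\times$. The set $Z$ represents the cosets outside $\ker T$.

If $\theta\ne1$, the cosets inside $\ker T$ contribute $0$. So $g_F(\chi)=\chi(Z)g_K(\theta)$, while $\theta(H\smallsetminus\Delta)=-\theta(\Delta)$.

If $\theta=1$, the sum of $\chi$ over representatives of the cosets inside $\ker T$ is $-\chi(Z)$. So $g_F(\chi)=-(Q-1)\chi(Z)-\chi(Z)=-Q\chi(Z)$, while $|H\smallsetminus\Delta|=Q/q$.

Finally, splitting $g_K(\theta)$ into sums over cosets of $\F_q^\times$ gives $g_K(\theta)=q\,\theta(\Delta_1)$ for $\theta\neq1$. The last claim follows from $\theta(\Delta_r)=\theta^r(\Delta_1)$.
\end{proof}

\subsection{Isomorphisms of GMW designs}

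The next proposition follows from the general results of \cite{GMW62} and \cite{Ka01}. We give a direct proof in the case that we need.

\begin{prop}\label{prop:iso}
Let $q=p$, $m=3$ and $d=2$. Suppose that neither $\Delta_r$ nor $\Delta_{r'}$ is a translate of $\Delta_1$. If $\dev(D_r)\cong\dev(D_{r'})$, then $\Delta_{r'}$ is a translate of $\Delta_r$.
\end{prop}

\begin{proof}
Let $C\subset K$ be the union of $\{0\}$ and the classes in $\Delta_r$. It has $p^2$ elements and is stable under multiplication by $\F_p$. The two-dimensional $\F_p$-subspaces of $K$ correspond exactly to the translates of $\Delta_1$. Hence $C$ is not closed under addition.

Identify $F$ with $K^2$. The blocks of $\dev(D_r)$ are the sets
$$B_\varphi=\{x\in G\colon\varphi(x)\in C\},$$
where $\varphi$ is a nonzero $K$-linear form. In particular, $\GL_2(K)$ acts by automorphisms. Call the image in $G$ of a one-dimensional $K$-subspace a \emph{fibre}. The block $B_\varphi$ contains the fibre $\ker\varphi$, and it meets any other fibre $Hx$ in a translate of $\Delta_rx$. Since $\Delta_r$ is a $(v_0,p+1,1)$ difference set, these translates are the lines of a projective plane on $Hx$.

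\emph{Step 1: the design determines its fibres.} For distinct points $x,y$, let $\langle x,y\rangle$ be the intersection of all blocks containing both. If $x,y$ lie in one fibre, then $\langle x,y\rangle$ contains the line joining them in that fibre, so it has more than two points.

Otherwise $x,y$ form a $K$-basis. Suppose that $\alpha x+\beta y\in\langle x,y\rangle$. Since $\varphi(x)$ and $\varphi(y)$ can be prescribed freely, $\alpha C+\beta C\subset C$. In particular $\alpha C\subset C$ and $\beta C\subset C$. No nontrivial element of $H$ stabilizes $\Delta_r$, so $\alpha,\beta\in\F_p$. As $C$ is not closed under addition, $\alpha\beta=0$. Thus $\langle x,y\rangle=\{x,y\}$.

\emph{Step 2: the design determines the projections between fibres.} Let $L,L',L''$ be distinct fibres, and let $\rho\colon L\to L'$ be induced by the $K$-linear projection with kernel $L''$. The blocks $B$ containing $L''$ cut out all the lines of $L$, and they satisfy $\rho(B\cap L)=B\cap L'$. So for $x\in L$, the point $\rho(x)$ is the only point of $L'$ on all blocks containing $L''$ and $x$.

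\emph{Step 3: conclusion.} Let $\Phi\colon\dev(D_r)\to\dev(D_{r'})$ be an isomorphism. By Steps 1 and 2, it permutes the fibres and is compatible with the projections. Write $L_a=H(1,a)$ for $a\in K$, and $L_\infty=H(0,1)$. After composing with an element of $\GL_2(K)$, we may assume that $\Phi$ fixes $L_0$, $L_1$, $L_\infty$ and the point $(1,0)$. Then $\Phi(L_a)=L_{\sigma(a)}$ for a permutation $\sigma$ of $K$ fixing $0$ and $1$.

The projection $L_a\to L_b$ along $L_\infty$ sends $u(1,a)$ to $u(1,b)$. Hence there are permutations $\gamma,\delta$ of $H$, with $\gamma(1)=1$, such that
$$\Phi(u(1,a))=\gamma(u)(1,\sigma(a)),\qquad \Phi(u(0,1))=\delta(u)(0,1)$$
for all $a\in K$ and $u\in H$. The projection $L_a\to L_\infty$ along $L_b$ sends $u(1,a)$ to $(a-b)u(0,1)$. Therefore, in $H$,
$$\delta((a-b)u)=(\sigma(a)-\sigma(b))\,\gamma(u)\qquad(a\ne b).$$
Taking $(a,b)=(1,0)$ gives $\delta=\gamma$. Taking $u=1$ then gives
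\begin{equation}\label{eq:gamma}
\gamma(a-b)=\sigma(a)-\sigma(b)\quad\text{in }H.
\end{equation}
It follows that $\gamma$ is a group automorphism of $H$.

Let $a,b\in K$ be independent over $\F_p$. By \eqref{eq:gamma}, the classes of $\sigma(a+b)$, $\sigma(a)$ and $\sigma(a+b)-\sigma(a)$ are $\gamma(a+b)$, $\gamma(a)$ and $\gamma(b)$. So $\gamma$ preserves collinearity in the projective plane of the $\F_p$-space $K$. Thus $\gamma(\Delta_1)=c\Delta_1$ for some $c\in H$, and $\gamma(\Delta_r)=c^r\Delta_r$.

On the other hand, $\Phi$ maps the lines of $L_0$ in the first design to the lines of $L_0$ in the second. So $\gamma(\Delta_r)$ is also a translate of $\Delta_{r'}$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Stickelberger's theorem and carries}

Let $\omega\colon F^\times\to R^\times$ be the Teichm\"uller character. Its restriction to $K^\times$ is the Teichm\"uller character of $K$. For an integer $x\ge0$, let $s(x)$ be the sum of its digits in base $p$.

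\begin{thm}[{Stickelberger; see \cite[Chapter 1, Theorem 2.1]{La90}}]\label{thm:stick}
Let $E$ be $F$ or $K$. For $0<x<|E|-1$, one has $\ord g_E(\omega^{-x})=s(x)/(p-1)$.
\end{thm}

Let $Y$ be the set of multiples $y$ of $q-1$ with $0<y<Q-1$. The nontrivial characters of $H$ are the $\omega^{-y}$ with $y\in Y$. The characters of $G$ extending $\omega^{-y}$ are the $\omega^{-x}$ with $0<x<Q^d-1$ and $x\equiv y\pmod{Q-1}$. Define
$$w_\Delta(y)=\ord\omega^{-y}(\Delta),\qquad S_y(z)=\sum_x z^{(s(x)-s(y))/(p-1)},$$
where $x$ runs over these extensions. By Lemma \ref{lem:char}, the contribution to $P_{D(\Delta)}$ of the characters trivial on $H$ does not depend on $\Delta$. The same lemma and Theorem \ref{thm:stick} therefore give
\begin{equation}\label{eq:diff}
P_{D(\Delta)}(z)-P_{D(\Delta')}(z)=\sum_{y\in Y}\left(z^{w_\Delta(y)}-z^{w_{\Delta'}(y)}\right)S_y(z).
\end{equation}

Until the end of Section \ref{sec:p7}, we assume that $q=p$ is odd, $m=3$ and $d=2$. For $y=(p-1)t\in Y$, put $\bar y=Q-1-y$. This element corresponds to $-t$, and its digits are $p-1-y_i$. In particular, the nonzero residues modulo $v_0$ are the disjoint union of $U$ and $-U$. By Lemma \ref{lem:char} and Theorem \ref{thm:stick},
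\begin{equation}\label{eq:w}
w_{\Delta_r}((p-1)t)=\begin{cases}0&\text{if }rt\in U,\\1&\text{if }rt\in-U.\end{cases}
\end{equation}

The key point is that the difference $S_{\bar y}-S_y$ depends on $t\in U$ only through $\pi(t)$.

\begin{lem}\label{lem:carry}
For $t\in U$ and $y=(p-1)t$, we have
$$S_{\bar y}(z)-S_y(z)=(p-1)(1-z)\left((h+1)^2(1+z)^2-pz\right)-2\pi(t)(1-z)^3.$$
\end{lem}

\begin{proof}
First let $y\in Y$ be arbitrary. Write $x=x'+x''Q$ with $0\le x',x''\le Q-1$. Then $x\equiv y\pmod{Q-1}$ means that $x'+x''+c=y+cQ$ for a unique $c\in\{0,1\}$. Perform this addition in base $p$. We see that the congruence holds if and only if there are carries $c_0,c_1,c_2\in\{0,1\}$, necessarily unique, with
$$x'_i+x''_i+c_{i-1}=y_i+pc_i\qquad(i\in\Z/3\Z).$$
Adding these equations gives $s(x)-s(y)=(p-1)(c_0+c_1+c_2)$.

For $(c_{i-1},c_i)=(0,0),(0,1),(1,0),(1,1)$, the number of possible digit pairs $(x'_i,x''_i)$ is $y_i+1$, $p-1-y_i$, $y_i$, $p-y_i$ respectively. Therefore
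\begin{equation}\label{eq:trace}
S_y(z)=\tr\prod_{i=0}^2\begin{pmatrix}y_i+1&(p-1-y_i)z\\ y_i&(p-y_i)z\end{pmatrix}=\tr\prod_{i=0}^2\bigl(M+(y_i-h)N\bigr),
\end{equation}
where
$$M=\begin{pmatrix}h+1&hz\\h&(h+1)z\end{pmatrix},\qquad N=\begin{pmatrix}1&-z\\1&-z\end{pmatrix}.$$

Replacing $y$ by $\bar y$ changes the sign of each $y_i-h$. So only the terms of \eqref{eq:trace} of odd degree in $N$ survive in $S_{\bar y}-S_y$. For $t\in U$ we have $\sum_i(y_i-h)=-h$, and hence
$$S_{\bar y}-S_y=2h\,\tr(M^2N)-2\pi(t)\,\tr(N^3).$$
The matrix $N$ has rank one and trace $1-z$, so $\tr(N^3)=(1-z)^3$. Also $\tr(MN)=(h+1)(1-z^2)$, and $M^2=(h+1)(1+z)M-pzI$ by the Cayley--Hamilton theorem. Thus
$$\tr(M^2N)=(1-z)\left((h+1)^2(1+z)^2-pz\right),$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Apply \eqref{eq:diff} to $\Delta_r$ and $\Delta_1$, and pair $y=(p-1)t$ with $\bar y$ for each $t\in U$. By \eqref{eq:w}, the pair contributes $0$ if $t\notin X_r$, and $(1-z)(S_{\bar y}-S_y)$ if $t\in X_r$. Lemma \ref{lem:carry} gives
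\begin{equation}\label{eq:Pr}
P_{D_r}-P_{D_1}=(p-1)a_r\left((h+1)^2(1-z^2)^2-pz(1-z)^2\right)-2b_r(1-z)^4.
\end{equation}

By Lemma \ref{lem:char}, $\chi(D_1)=g_F(\chi)/p$ for every $\chi\ne1$. So $P_{D_1}$ has degree $4$, and for $0\le j\le4$ its coefficient of $z^j$ counts the strings of six digits with sum $(j+1)(p-1)$. For $j=0$ and $j=1$ these numbers are
$$\binom{p+4}{5}\qquad\text{and}\qquad\binom{2p+3}{5}-6\binom{p+3}{5}.$$
Complementing the digits shows that the coefficients of $P_{D_1}$ are symmetric under $j\mapsto4-j$. The right side of \eqref{eq:Pr} has the same symmetry. Since $P_{D_r}(1)=v-1$, we obtain
$$P_{D_r}(z)=n_0+n_1z+n_2z^2+n_1z^3+n_0z^4$$
with the stated $n_0,n_1,n_2$. Here $n_0\ge1$, because $w_{\Delta_r}$ takes the value $0$ and $S_y(0)>0$ for all $y\in Y$. Lemma \ref{lem:snf} now gives the invariant factors.

Finally, $4n_0+n_1-(p^3-1)a_r$ depends only on $p$. So $(n_0,n_1)$ determines $a_r$, and then $b_r$.
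\end{proof}

We can now state a criterion that involves only arithmetic modulo $v_0$.

\begin{prop}\label{prop:crit}
Suppose that $X_r\ne X_{r'}$ and $(a_r,b_r)=(a_{r'},b_{r'})$. Then $D_r$ and $D_{r'}$ have the same Smith normal form, and their designs are not isomorphic.
\end{prop}

\begin{proof}
The first claim is part of Theorem \ref{thm:formula}. The sets $X_r$ and $X_{r'}$ are distinct and have the same size, so both differ from $X_1=\emptyset$. Translating $\Delta$ does not change $w_\Delta$. By \eqref{eq:w}, no two of $\Delta_1,\Delta_r,\Delta_{r'}$ are therefore translates of each other. Now apply Proposition \ref{prop:iso}.
\end{proof}

Multiplication of $t$ by $p$ rotates the digits $(y_0,y_1,y_2)$. It therefore preserves $U$, $\pi$ and each $X_r$, and it is enough to examine one $t$ in each orbit.

\subsection{Case $p=5$}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Here $v_0=31$ and $h=2$. By \eqref{eq:U}, the set $U$ is the union of the five orbits
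$$\{1,5,25\},\quad\{2,10,19\},\quad\{3,15,13\},\quad\{4,20,7\},\quad\{8,9,14\}.$$
In the following table, a star marks a residue outside $U$.
$$\begin{array}{c|c|c|c|c}
t&(y_0,y_1,y_2)&\pi(t)&4t&8t\\ \hline
1&(4,0,0)&8&4&8\\
2&(3,1,0)&2&8&16^*\\
3&(2,2,0)&0&12^*&24^*\\
4&(1,3,0)&2&16^*&1\\
8&(2,1,1)&0&1&2
\end{array}$$
Thus $X_4$ consists of the orbits of $3$ and $4$, while $X_8$ consists of the orbits of $2$ and $3$. Hence $X_4\ne X_8$ and
$$a_4=a_8=6,\qquad b_4=b_8=6.$$
So Proposition \ref{prop:crit} applies. Theorem \ref{thm:formula} gives
$$n_0=126+216-12=330,\qquad n_1=1287-336-120+48=879,$$
and $n_2=3905-660-1758=1487$.
\end{proof}

\begin{rmk}
The two sets differ by exchanging the digit patterns $(3,1,0)$ and $(1,3,0)$, which are mirror images as cyclic words. The invariance of \eqref{eq:trace} under reversal of the digits is a cyclic analogue of a symmetry of the sum-of-digits function proved by Morgenbesser and Spiegelhofer \cite{MS12}. The next example is not explained by this symmetry alone.
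\end{rmk}

\subsection{Case $p=7$}\label{sec:p7}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Here $v_0=57$ and $h=3$. The set $U$ is the union of the orbits
\begin{gather*}
\{1,7,49\},\quad\{2,14,41\},\quad\{3,21,33\},\quad\{4,28,25\},\quad\{5,35,17\},\\
\{6,42,9\},\quad\{10,13,34\},\quad\{11,20,26\},\quad\{12,27,18\},\quad\{19\}.
\end{gather*}
With the same convention as before, we have the following table.
$$\begin{array}{c|c|c|c|c}
t&(y_0,y_1,y_2)&\pi(t)&5t&11t\\ \hline
1&(6,0,0)&27&5&11\\
2&(5,1,0)&12&10&22^*\\
3&(4,2,0)&3&15^*&33\\
4&(3,3,0)&0&20&44^*\\
5&(2,4,0)&3&25&55^*\\
6&(1,5,0)&12&30^*&9\\
10&(4,1,1)&4&50^*&53^*\\
11&(3,2,1)&0&55^*&7\\
12&(2,3,1)&0&3&18\\
19&(2,2,2)&-1&38^*&38^*
\end{array}$$
Thus $X_5$ consists of the orbits of $3,6,10,11,19$, while $X_{11}$ consists of the orbits of $2,4,5,10,19$. Hence $X_5\ne X_{11}$ and
$$a_5=a_{11}=13,\qquad b_5=b_{11}=3(12+4+3+0)-1=56.$$
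So Proposition \ref{prop:crit} applies. Theorem \ref{thm:formula} gives
$$n_0=462+1248-112=1598,\qquad n_1=6188-1512-546+448=4578,$$
and $n_2=19607-3196-9156=7255$.
\end{proof}

\begin{rmk}
Since $X_{-r}=U\smallsetminus X_r$, the pairs $D_{-4},D_{-8}$ for $p=5$ and $D_{-5},D_{-11}$ for $p=7$ are also counterexamples. So are the complements of all these pairs. Indeed, the complement of $D_r$ has the character values $p^5$ and $-\chi(D_r)$ for $\chi\ne1$, so its Smith normal form is again determined by $P_{D_r}$.
\end{rmk}

\subsection{A converse theorem for large degree}

We return to arbitrary $q$, $m$ and $d$. The first step is the classical argument behind the multiplier theorems.

\begin{lem}\label{lem:translate}
Let $\Delta,\Delta'\subset H$ be difference sets of type $(q,m)$. If $w_\Delta=w_{\Delta'}$, then $\Delta'$ is a translate of $\Delta$.
\end{lem}

\begin{proof}
Let $(|H|,k_0,\lambda_0)$ be their parameters, and put $\nu=k_0-\lambda_0=q^{m-2}$. For $\theta\neq1$ we have $\theta(\Delta)\theta^{-1}(\Delta)=\nu$, and likewise for $\Delta'$. Identify subsets of $H$ with their sums in $\Z[H]$, and let $*$ be the involution induced by inversion. Put
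$$W=\Delta'\Delta^*-\lambda_0H.$$
For $\theta\ne1$, the hypothesis gives $\ord\theta(W)=\ord\nu$. The trivial character sends $W$ to $k_0^2-\lambda_0|H|=\nu$. Since $p\nmid|H|$, Fourier inversion shows that $W=\nu V$ with $V\in\Z[H]$.

Every character sends $VV^*$ to $1$, so $VV^*=1$. Thus the squares of the coefficients of $V$ sum to $1$. The coefficients themselves also sum to $1$, so $V$ is a group element $c$. It follows that $\theta(\Delta')=\theta(c\Delta)$ for all $\theta$, and hence $\Delta'=c\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Since $D(c\Delta)=cD(\Delta)$, we have $(3)\Rightarrow(2)\Rightarrow(1)$ for every $d$. There are only finitely many pairs $\Delta,\Delta'$. By Lemmas \ref{lem:snf} and \ref{lem:translate}, it is enough to fix a pair with $w_\Delta\ne w_{\Delta'}$ and to show that \eqref{eq:diff} is nonzero for all large $d$.

Write $Q=p^f$ and substitute $z=u^{p-1}$. For $\zeta\in\C$ with $\zeta^{Q-1}=1$, define
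$$\phi_\zeta(u)=\prod_{i=0}^{f-1}\bigl(1-\zeta^{p^i}u\bigr),\qquad
\Lambda_\zeta(u)=\sum_{a=0}^{Q-1}\zeta^au^{s(a)}.$$
Summing over one digit at a time gives $\Lambda_\zeta(u)=\phi_\zeta(u^p)/\phi_\zeta(u)$.

Expand $x$ in base $Q$, and detect the condition $x\equiv y\pmod{Q-1}$ by orthogonality. The values $x=0$ and $x=Q^d-1$ do not satisfy it when $y\in Y$. We get
$$u^{s(y)}S_y(u^{p-1})=\frac1{Q-1}\sum_\zeta\zeta^{-y}\Lambda_\zeta(u)^d.$$
So \eqref{eq:diff} becomes
\begin{equation}\label{eq:powers}
\frac1{Q-1}\sum_\zeta e_\zeta(u)\Lambda_\zeta(u)^d,
\end{equation}
where the Laurent polynomials
$$e_\zeta(u)=\sum_{y\in Y}\zeta^{-y}u^{-s(y)}\left(u^{(p-1)w_\Delta(y)}-u^{(p-1)w_{\Delta'}(y)}\right)$$
do not depend on $d$. By Fourier inversion on $\Z/(Q-1)\Z$, they are not all zero.

The functions $s$, $w_\Delta$ and $w_{\Delta'}$ on $Y$ are invariant under $y\mapsto py\bmod(Q-1)$. For the last two, this holds because the Frobenius automorphism of $R$ preserves $\ord$. Hence $e_\zeta$ and $\Lambda_\zeta$ depend only on the orbit of $\zeta$ under $\zeta\mapsto\zeta^p$.

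Distinct orbits give distinct $\Lambda_\zeta$. Indeed, suppose that $\Lambda_\zeta=\Lambda_\xi$. The power series $\eta=\phi_\zeta/\phi_\xi$ then satisfies $\eta(u^p)=\eta(u)$ and $\eta(0)=1$, which forces $\eta=1$. Comparing roots shows that $\zeta$ and $\xi$ lie in one orbit.

Since $\Lambda_\zeta(0)=1$, the ratio $\Lambda_\zeta/\Lambda_\xi$ is nonconstant when the orbits are distinct. By the open mapping theorem, the closed set on which $|\Lambda_\zeta|=|\Lambda_\xi|$ is then nowhere dense in $\C$. So we can choose $u_0\in\C^\times$ with two properties:
\begin{itemize}
\item the numbers $|\Lambda_\zeta(u_0)|$ are nonzero, and are different for different orbits;
\item $e_\zeta(u_0)\ne0$ whenever $e_\zeta\ne0$.
\end{itemize}
Evaluate \eqref{eq:powers} at $u_0$ and collect the equal terms in each orbit. Among the orbits with $e_\zeta\ne0$, the one with the largest $|\Lambda_\zeta(u_0)|$ dominates all the others as $d\to\infty$. Hence \eqref{eq:powers} is nonzero for all large $d$.
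\end{proof}

\end{document}
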